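\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inf}{Inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Cokernels of Matrices with Dependent Entries]{Small Random Perturbations and Cokernels of Random Integer Matrices with Dependent Entries}
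\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that perturbing a large but bounded number of randomly placed entries of a deterministic integer matrix, subject to mild rank conditions, makes its cokernel nearly Cohen--Lenstra distributed at any finite set of primes. As an application, we remove the independence hypothesis from Wood's universality theorem. It suffices that each entry be balanced given all the others, and that the average influence of one entry on another tend to zero, at any rate. Each entry may thus interact with $o(n^2)$ others. A small constant influence does not suffice. When the influences decay polylogarithmically, overall and within columns, we determine the limit of the whole cokernel. This extends the surjectivity theorem of Nguyen and Wood to dependent entries, including Ising models at every temperature.
\end{abstract}

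\maketitle

\section{Introduction}

This paper asks how much independence a random integer matrix needs for its cokernel to have a universal distribution. We find that very little is needed. The reason is a property of small random perturbations of a single deterministic matrix.

Fix $u\ge0$, and let $M_n$ be a random $n\times(n+u)$ integer matrix with cokernel $\coker(M_n)=\Z^n/M_n\Z^{n+u}$. Let $\lambda_u$ be the law of $Y=\prod_pY_p$, where the $Y_p$ are independent finite abelian $p$-groups with
\[
\PP[Y_p\cong B]=\frac{1}{|B|^u|\Aut(B)|}\prod_{k>u}(1-p^{-k}).
\]
A probability measure on $\Z$ is \emph{$\eps$-balanced at $p$} if it gives mass at most $1-\eps$ to every residue class modulo $p$. Wood \cite{Woo19} proved that if the entries of $M_n$ are independent and $\eps$-balanced, then $\coker(M_n)$ converges to $\lambda_u$ at every finite set of primes. For independent and identically distributed entries of polynomial size, Nguyen and Wood \cite{NW22} controlled all primes at once. In particular, for $u\ge1$ the probability that $M_n$ is surjective tends to $\prod_{k>u}\zeta(k)^{-1}$.

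Wood \cite[Open Problem 3.10]{Woo23} asked which matrices with dependent entries belong to the same universality class. Several particular ensembles are understood, such as Laplacians of random digraphs \cite{Mes20,NW22} and nearly symmetric matrices \cite{Gor26}. The general theorems that we know of keep a large amount of exact independence. Gorokhovsky \cite{Gor24} treats matrices made of independent rectangular blocks of width $O(n^{\alpha_1})$ and height $O(n^{\alpha_2})$ with $2\alpha_1+\alpha_2<1$. Rajagopal \cite{Raj26} allows dependence within columns, with distinct columns independent. Both results concern finitely many primes at a time.

Our hypotheses involve no exact independence. For a position $e$ of a random matrix $M$, let $\pi_e(M)$ be the conditional law of the entry $M_e$ given all the other entries. Let $M^f$ be obtained from $M$ by resampling the entry at $f$ from $\pi_f(M)$.

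\begin{definition}
The matrix $M$ is \emph{conditionally $\eps$-balanced at $p$} if almost surely every $\pi_e(M)$ is $\eps$-balanced at $p$. The \emph{influence} of $f$ on $e$ is
\[
\Inf(f,e)=\E\,\dtv\big(\pi_e(M),\pi_e(M^f)\big)\quad(f\ne e),\qquad \Inf(e,e)=1.
\]
We write $I(M)$ for the average of $\Inf(f,e)$ over all pairs of positions, and $I_{\rm col}(M)$ for its average over pairs in the same column.
\end{definition}

\begin{theorem}\label{thm:local}
Fix $u\ge0$, $\eps>0$ and a positive integer $a$. Let $M_n$ be a random $n\times(n+u)$ integer matrix that is conditionally $\eps$-balanced at each prime dividing $a$. If $I(M_n)\to0$, then for $Y\sim\lambda_u$ and every finite abelian group $H$,
\[
\lim_{n\to\infty}\PP[\coker(M_n)\otimes\Z/a\Z\cong H]=\PP[Y\otimes\Z/a\Z\cong H].
\]
\end{theorem}

For independent entries this is Wood's theorem. For comparison, the usual high-temperature condition of Dobrushin asks that the \emph{sum} of the influences on an entry be less than $1$, which forces $I(M_n)=O(n^{-2})$. Both of our hypotheses are needed.

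\begin{example}\label{ex:sharp}
Fix $\delta>0$ and a prime $p$. Choose a matrix of zeros and ones with probability proportional to $1+\delta$ if it is surjective modulo $p$, and to $1$ otherwise. This matrix is conditionally $(2+\delta)^{-1}$-balanced at all primes, and $\Inf(f,e)\le\delta$ for all $f\ne e$. Its probability of being surjective modulo $p$ tends to $(1+\delta)q/(1+\delta q)$ instead of $q=\prod_{k>u}(1-p^{-k})$. So no bound $I(M_n)\le\delta$ can replace $I(M_n)\to0$.

A uniformly random symmetric matrix of zeros and ones has balanced entries and $I(M_n)=O(n^{-2})$, but its cokernel has a different limit \cite{Woo17}. So it is not enough to impose balance on the unconditional laws.
\end{example}

With a slow rate of decay for the influences, we can treat all primes at once.

\begin{theorem}\label{thm:global}
Fix $u\ge0$ and $\eps>0$. Let $M_n$ be a random $n\times(n+u)$ integer matrix that is conditionally $\eps$-balanced at every prime and has entries of absolute value at most $2^n$. Suppose that
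\[
I(M_n)=o(\log^{-4}n)\qquad\text{and}\qquad I_{\rm col}(M_n)=o(\log^{-3}n).
\]
If $u\ge1$, then the law of $\coker(M_n)$ converges to $\lambda_u$ in total variation, and in particular
\[
\lim_{n\to\infty}\PP[M_n\colon\Z^{n+u}\to\Z^n\text{ is surjective}]=\prod_{k>u}\zeta(k)^{-1}.
\]
If $u=0$, then $\coker(M_n)$ is cyclic with probability tending to $\zeta(6)^{-1}\prod_{k\ge4}\zeta(k)^{-1}\approx0.8469$.
\end{theorem}

The hypotheses are easy to check for Gibbs measures. Let $M_n$ be a matrix $x$ of zeros and ones chosen with probability proportional to $\exp(-\mathcal H_n(x))$. Write $\partial_e\mathcal H_n$ for the change in $\mathcal H_n$ when $x_e$ goes from $0$ to $1$. Distinct positions $e,f$ \emph{interact} if $\partial_e\partial_f\mathcal H_n$ is not identically zero.

\begin{corollary}\label{cor:gibbs}
Suppose that $|\partial_e\mathcal H_n|\le K$ for a constant $K$, and that each position interacts with at most $\Delta_n$ others.
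\begin{enumerate}[label=(\arabic*)]
\item If $\Delta_n=o(n^2)$, the conclusion of Theorem~\ref{thm:local} holds for every $a$.
\item If $\Delta_n=o(n/\log^3n)$, or if $\sup_{e\ne f}|\partial_e\partial_f\mathcal H_n|=o(\log^{-4}n)$, the conclusions of Theorem~\ref{thm:global} hold.
\end{enumerate}
\end{corollary}

Indeed, $\pi_e(M_n)$ gives mass $(1+\exp\partial_e\mathcal H_n)^{-1}$ to $1$. So we may take $\eps=(1+e^K)^{-1}$, and $\Inf(f,e)\le\min(1,\sup|\partial_e\partial_f\mathcal H_n|)$ for $f\neq e$. Part (2) covers the Ising model on the grid of positions and the Curie--Weiss model, at every temperature. Part (1) covers independent blocks of any shape with $o(n^2)$ entries each, whereas the blocks of \cite{Gor24} have $o(n)$ entries. Our results do not contain those of \cite{Gor24} or \cite{NW22}. Both papers allow $\eps$ to decay with $n$, and in \cite{Gor24} the entries of a block may determine one another.

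The usual moment method needs sharp estimates for exponentially unlikely events, and our hypotheses are far too weak to supply them. Instead we resample $k$ randomly placed entries, with $k$ fixed. This does not change the law of $M_n$, and the new entries are almost independent because the average influence is small. The new cokernel is presented by a matrix of bounded size, built from a random $k\times k$ submatrix of a generalized inverse of $M_n$. We show that this inverse is balanced on every large rectangle. The weak regularity lemma of Frieze and Kannan \cite{FK99} then shows that its small random submatrices are close to mixtures of matrices with independent balanced entries off the diagonal. The independence missing from $M_n$ thus reappears in its inverse, where Wood's method can be applied. This is carried out in Sections~\ref{sec:perturb} and~\ref{sec:local}. A different dynamical approach to universality is taken by Lvov \cite{Lvo26}.

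In Section~\ref{sec:global} we handle the large primes by resampling $O(\log^2n)$ entries in $O(\log n)$ columns. We use the watch list of primes of Nguyen and Paquette \cite{NP20} and the swapping argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS95}, in the form that Maples \cite{Map10} gave it over finite fields. We run the swapping argument for all primes at once, which replaces the inverse Littlewood--Offord theory of \cite{NW22}. We do not know whether $I(M_n)\to0$ alone would suffice in Theorem~\ref{thm:global}.

\subsection{Notation and Terminology}

We put $m=n+u$ and assume $\eps<1$. Rows are indexed by $\alpha\in[n]$ and columns by $\beta\in[m]$. The standard basis vectors are $\mathbf e_\alpha$, and $E_e$ is the matrix with a single $1$ at position $e$. For random variables $X$ and $X'$, we write $\dtv(X,X')$ for the total variation distance between their laws. The binary entropy function, with natural logarithms, is $h$. The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$ or $k$.

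We use the following form of Wood's moment theorem \cite[Theorem 3.1, Lemma 3.2]{Woo19}. Let $\Gamma_k$ be random finite abelian groups of exponent dividing $a$. If $\E\#\Sur(\Gamma_k,G)\to|G|^{-u}$ for every finite abelian $G$ of exponent dividing $a$, then $\Gamma_k$ converges in distribution, and hence in total variation, to $Y\otimes\Z/a\Z$ with $Y\sim\lambda_u$.

\section{Random Perturbations}\label{sec:perturb}

In this section $M$ is a deterministic $n\times m$ integer matrix and $R=\Z/a\Z$. Fix $c_0\in(0,1)$, depending only on $\eps$, with $2h(1-c_0)<\eps(1-c_0)$. Put $\eps'=1-e^{-\eps/4}$.

\begin{definition}\label{def:diffuse}
The matrix $M$ is \emph{$(r,J)$-diffuse at $p$} if the following hold over $\F_p$.
\begin{enumerate}[label=(D\arabic*)]
\item The rank of $M$ is at least $n-r$.
\item In every nonzero vector of the left or right kernel of $M$, a proportion at least $c_0$ of the coordinates are nonzero.
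\item If $j\le J$ and $U\le\F_p^m$ is a $j$-dimensional subspace such that $MU$ is supported on at most $J$ coordinates, then at most $e^{1-\eps j/3}m$ coordinates vanish identically on $U$.
\end{enumerate}
\end{definition}

The goal of the section is the following theorem.

\begin{theorem}\label{thm:perturb}
Fix $a,u,\eps,r$ and $\eta>0$. For every sufficiently large $k$ there are $J$ and $n_0$ with the following property. Let $n\ge n_0$, and let $M$ be $(r,J)$-diffuse at each $p\mid a$. For each position $e$, let $\tau_e$ be a measure that is $\eps$-balanced at each $p\mid a$. Let $(e_1,t_1),\dots,(e_k,t_k)$ be independent, with $e_i$ a uniformly random position and $t_i$ drawn from $\tau_{e_i}$. Then
\[
\dtv\Big(\coker\Big(M+\sum_{i=1}^kt_iE_{e_i}\Big)\otimes R,\ Y\otimes R\Big)\le\eta .
\]
\end{theorem}

\begin{example}
The identity matrix satisfies (D1) and (D2) but not (D3). With probability tending to $1$, the $2k$ row and column indices of the $e_i$ are distinct. The perturbed matrix is then unipotent and has trivial cokernel. So (D3) cannot be dropped.
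\end{example}

\subsection{Reduction to a small matrix}

Apply the Smith normal form to each local factor of $R$. This gives decompositions $R^m=A'\oplus B'$ and $R^n=A\oplus B$ such that $M$ maps $A'$ isomorphically onto $A$, and maps $B'$ into $pB$ for each $p\mid a$. The $p$-parts of $B$ and $B'$ are free over the corresponding factor of $R$, of ranks $r_p\le r$ and $r_p+u$.

Let $N\colon R^n\to R^m$ be the inverse of $M|_{A'}$ on $A$ and zero on $B$, and write $N(\beta,\alpha)$ for its entries. Let $\phi(\alpha)$ be the $B$-component of $\mathbf e_\alpha$. Let $\psi(\beta)\in\Hom(B',R)$ be the restriction of the $\beta$th coordinate. Given positions $e_i=(\alpha_i,\beta_i)$, put
\[
\phi_i=\phi(\alpha_i),\qquad\psi_i=\psi(\beta_i),\qquad N_{ij}=N(\beta_i,\alpha_j).
\]

\begin{lemma}\label{lem:reduce}
The group $\coker(M+\sum_it_iE_{e_i})\otimes R$ is isomorphic to the quotient $\Gamma$ of $B\oplus Rg_1\oplus\dots\oplus Rg_k$ by the relations
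\begin{equation}\label{eq:relations}
Mx+\sum_it_i\psi_i(x)g_i=0\quad(x\in B'),\qquad\qquad g_j+\sum_it_iN_{ij}g_i=\phi_j\quad(j\in[k]).
\end{equation}
\end{lemma}

\begin{proof}
Adjoin to $R^n$ generators $g_j$ with relations $g_j=\mathbf e_{\alpha_j}$. The relations of the cokernel become $Mx+\sum_it_ix_{\beta_i}g_i=0$ for $x\in R^m$. Those with $x\in B'$ form the first family in \eqref{eq:relations}. Those with $x=Nv$, $v\in A$, say that $v=-\sum_it_i(Nv)_{\beta_i}g_i$, and so eliminate $A$. Substituting this for the $A$-component of $\mathbf e_{\alpha_j}$ gives the second family.
\end{proof}

\subsection{Computing the moments}

We first study $\Gamma$ in an idealized situation. Call a system of relations \eqref{eq:relations} \emph{admissible} if $B$, $B'$, $M|_{B'}$ and the $t_i,\phi_i,\psi_i,N_{ii}$ are deterministic and the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item For each $p\mid a$, at least $\eps k/2$ of the $t_i$ are prime to $p$.
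\item The $t_i\phi_i$ generate $B$, and the $t_i\psi_i$ generate $\Hom(B',R)$.
\item The $N_{ij}$ with $i\ne j$ are independent and $\eps'$-balanced at each $p\mid a$.
\end{enumerate}
The next proof adapts the argument of \cite{Woo19}.

\begin{lemma}\label{lem:moments}
As $k\to\infty$, we have $\dtv(\Gamma,Y\otimes R)\to0$ uniformly over admissible systems.
\end{lemma}

\begin{proof}
By the moment theorem, it suffices to show that $\E\#\Sur(\Gamma,G)\to|G|^{-u}$ along any sequence of admissible systems, for each $G$ of exponent dividing $a$. A surjection $\Gamma\to G$ is a pair $(y,w)\in\Hom(B,G)\times G^k$ whose values generate $G$ and which, with $f_i=t_iw_i$, satisfies
\begin{align}
y\circ M|_{B'}+\sum_i\psi_if_i&=0,\label{eq:first}\\
w_j+\sum_iN_{ij}f_i&=y(\phi_j)\qquad(j\in[k]).\label{eq:second}
\end{align}
The number of choices of $y$ is bounded. For fixed $(y,w)$, the $k$ events \eqref{eq:second} are independent.

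Fix a small $\delta>0$. Given $w$, let $H\le G$ be generated by the elements that occur at least $\delta k$ times among the $f_i$, and let $X=\{i:f_i\notin H\}$. Then $|X|\le\delta|G|k$. We take $\delta$ so small that $\delta|G|\le\eps/4$, and that there are at most $(1-\eps')^{-\eps k/8}$ possibilities for $X$ and $(w_i)_{i\in X}$ together. By (A1), for each $p\mid a$ there are at least $\eps k/4$ indices $j\notin X$ with $p\nmid t_j$.

A nontrivial character $\chi$ of $H$ is nontrivial on some $g$ that occurs at least $\delta k$ times. By (A3), $|\E\chi(N_{ij}g)|\le1-c$ for $i\ne j$. Fourier inversion now shows that $\sum_{i\notin X}N_{ij}f_i$ takes each value in $H$ with probability $(1+O(e^{-ck}))/|H|$. Hence the $j$th equation \eqref{eq:second} holds with probability
\begin{equation}\label{eq:prob}
\frac{1+O(e^{-ck})}{|H|}\ \PP\Big[w_j\equiv y(\phi_j)-\sum_{i\in X}N_{ij}f_i\pmod H\Big].
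\end{equation}
There are three cases.

\emph{Case 1: $H=G$.} The pair generates $G$, and \eqref{eq:second} holds for all $j$ with probability $(1+o(1))|G|^{-k}$. By (A2), the map $w\mapsto\sum_i\psi_if_i$ is onto $\Hom(B',G)$. So the total number of solutions of \eqref{eq:first} is
\[
|G|^k\,|\Hom(B,G)|/|\Hom(B',G)|=|G|^{k-u}.
\]
Only $o(|G|^k)$ pairs have $H\ne G$. Indeed, fix such an $H$, a set $X$, and a prime $p$ dividing $[G:H]$. For each $j\notin X$ with $p\nmid t_j$, the condition $t_jw_j\in H$ confines $w_j$ to a proper subgroup. So the proportion of such $w$ is $O((1-\eps')^{-\eps k/8}2^{-\eps k/4})$. This case therefore contributes $|G|^{-u}+o(1)$.

\emph{Case 2: $H\ne G$ and $X=\varnothing$.} Here \eqref{eq:second} gives $w_j\equiv y(\phi_j)$ modulo $H$, so $y(t_j\phi_j)\in H$ for all $j$. By (A2), $y(B)\subseteq H$, and then all $w_j$ lie in $H$. This case contributes no surjections.

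\emph{Case 3: $X\ne\varnothing$.} Fix $H$, $X$, $(w_i)_{i\in X}$ and $y$. We ignore \eqref{eq:first} and the equations \eqref{eq:second} with $j\in X$. For $j\notin X$, the main term of \eqref{eq:prob} now depends only on $w_j$. Its sum over all $w_j$ with $t_jw_j\in H$ is
\[
\PP\Big[t_j\Big(y(\phi_j)-\sum_{i\in X}N_{ij}f_i\Big)\in H\Big].
\]
Pick $i\in X$ and a prime $p$ dividing the order of $f_i$ in $G/H$. If $p\nmid t_j$, this event determines $N_{ij}$ modulo $p$ from the other variables, so its probability is at most $1-\eps'$. The product over $j\notin X$ is thus at most $(1-\eps')^{\eps k/4}$. Summing over the fixed data, this case contributes $O((1-\eps')^{\eps k/8})=o(1)$.
\end{proof}

\subsection{Sampling the inverse}

The next lemma is the source of the independence in (A3). It matters that $\eps'$ does not depend on $\gamma$.

\begin{lemma}\label{lem:rectangles}
For every $\gamma>0$ there are $J$ and $n_0$ with the following property. Let $n\ge n_0$ and let $M$ be $(r,J)$-diffuse at $p$. Then in any submatrix of $N$ with at least $\gamma m$ rows and $\gamma n$ columns, each residue modulo $p$ has frequency at most $1-\eps'$.
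\end{lemma}

\begin{proof}
We work modulo $p$. Suppose that the residue $v$ has frequency more than $e^{-\eps/4}$. Choose $J$ columns $\alpha_1,\dots,\alpha_J$ of the submatrix independently and uniformly, and let
\[
Z=\{\beta:N(\beta,\alpha_l)=v\text{ for all }l\}.
\]
By Jensen's inequality, $\E|Z|\ge\gamma e^{-\eps J/4}m$. The columns are distinct with probability $1-O(J^2/\gamma n)$. So for large $n$ we can fix distinct columns with $|Z|\ge\frac12\gamma e^{-\eps J/4}m$.

Consider the vectors $z\in\F_p^n$ supported on these $J$ indices that have coordinate sum zero and $B$-component zero. They contain a subspace $V$ of dimension $J-1-r$. For $z\in V$ we have $MNz=z$, and $Nz$ vanishes on $Z$. Applying (D3) to $U=NV$ gives $|Z|\le e^{1-\eps(J-1-r)/3}m$. For large $J$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
We prove the bound $5\eta$, which is enough. A nonzero functional on $B/pB$, extended by zero on $A$, lies in the left kernel of $M$ modulo $p$. By (D2), it vanishes on $t_i\phi_i$ with probability at most $1-\eps c_0$. Likewise, a nonzero element of $B'/pB'$ lies in the right kernel, and is killed by $t_i\psi_i$ with probability at most $1-\eps c_0$. There are boundedly many such functionals and elements. By Nakayama's lemma, (A2) fails with probability $O((1-\eps c_0)^k)$. Chernoff's bound handles (A1).

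Fix $k$ so large that (A1) and (A2) hold with probability at least $1-\eta$, and that the distance in Lemma~\ref{lem:moments} is at most $\eta$.

The weak regularity lemma \cite{FK99} says the following. For each $\eta'>0$ there is $L=L(\eta',a)$, and there are partitions of the rows and of the columns of $N$ into at most $L$ parts each, such that
\begin{equation}\label{eq:cut}
\big|\E_{\beta,\alpha}\big(\mathbf 1[N(\beta,\alpha)=v]-W_v(\beta,\alpha)\big)F(\beta)F'(\alpha)\big|\le\eta'
\end{equation}
for all $v\in R$ and all functions $F,F'$ with values in $[0,1]$. Here $\beta$ and $\alpha$ are uniform, and $W_v(\beta,\alpha)$ is the frequency of $v$ in the cell containing $(\beta,\alpha)$.

Define a second model as follows. Sample the $(\alpha_i,\beta_i,t_i)$ as before, and keep the data $D_i=(t_i\bmod a,\phi_i,\psi_i,N_{ii})$. Given these samples, draw the $N_{ij}$ with $i\ne j$ independently, taking the value $v$ with probability $W_v(\beta_i,\alpha_j)$.

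In the original model, the probability of prescribed values for all the $D_i$ and $N_{ij}$ has the form
\[
\E\prod_iF_i(\alpha_i,\beta_i)\prod_{i\ne j}\mathbf 1[N(\beta_i,\alpha_j)=v_{ij}],\qquad 0\le F_i\le1.
\]
In the second model, each indicator is replaced by $W_{v_{ij}}(\beta_i,\alpha_j)$. Make these replacements one at a time. When treating the pair $(i,j)$, fix all variables except $\beta_i$ and $\alpha_j$. No other factor depends on both of them, so by \eqref{eq:cut} the expectation changes by at most $\eta'$. The number of possible prescribed values is bounded in terms of $a,u,r,k$. We can therefore choose $\eta'$ so that the two models are within $\eta$ in total variation.

Finally, put $\gamma=\eta/(kL)$ and take $J,n_0$ from Lemma~\ref{lem:rectangles}. With probability at least $1-2\eta$, all the $\alpha_i$ and $\beta_i$ lie in parts of relative size at least $\gamma$. Then the second model satisfies (A3), given the samples. So it is conditionally admissible with probability at least $1-3\eta$, and Lemmas~\ref{lem:reduce} and~\ref{lem:moments} finish the proof.
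\end{proof}

\section{Universality at Finitely Many Primes}\label{sec:local}

We now deduce Theorem~\ref{thm:local}. Conditional balance makes $M_n$ diffuse, and small influences let us perturb $M_n$ almost without changing its law.

\subsection{Balanced matrices}

Let $M$ be conditionally $\eps$-balanced at $p$. An entry remains balanced when we condition on only some of the other entries. Revealing entries one at a time gives two bounds.
\begin{enumerate}[label=(B\arabic*)]
\item Given the entries outside a set of $d$ positions, the entries in the set take prescribed values modulo $p$ with probability at most $(1-\eps)^d$.
\item Given the other columns of a submatrix, a column lies in a prescribed subspace of codimension $d$, over $\F_p$ or $\Q$, with probability at most $(1-\eps)^d$. The same holds for rows.
\end{enumerate}
The second is Odlyzko's bound. It follows from the first because, on such a subspace, some $d$ coordinates are determined by the others.

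\begin{lemma}\label{lem:diffuse}
For fixed $r$ and $J$, the matrix $M$ is $(r,J)$-diffuse at $p$ with probability at least $1-(1-\eps)^{r+1}/\eps-o(1)$.
\end{lemma}

\begin{proof}
If (D1) fails, the first $n-r$ columns are dependent. By (B2), this has probability at most $\sum_{d>r}(1-\eps)^d$.

Next fix $j$, $s$ and $\gamma\in(0,1)$ with $2h(\gamma)<\eps j\gamma$. We claim that with probability $1-o(1)$ there is no $j$-dimensional $U\le\F_p^m$ that vanishes on a set $T$ of $\lceil\gamma m\rceil$ coordinates and has $MU$ supported on a set $S$ of $s$ coordinates.

Suppose there is one. Then the submatrix $M_{S^c,T^c}$ has kernel of dimension at least $j$. So we can write $T^c=T_0\sqcup T_1$ with $|T_0|=j$, such that on the rows $S^c$ the columns in $T_0$ are combinations of those in $T_1$. We can also write $S^c=S_0\sqcup S_1$ with $|S_1|=|T_1|$, such that the rows in $S_1$ span the row space of $M_{S^c,T_1}$. Then $|S_0|=\gamma m+O(1)$.

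Any linear relation among the rows of $M_{S^c,T_1}$ also holds on the columns $T_0$. Hence the block $M_{S_0,T_0}$ is determined modulo $p$ by the entries outside it. For fixed $S,T,S_0,T_0$, (B1) bounds the probability of this by $\exp(-\eps j\gamma m+O(1))$. There are at most $\exp(2h(\gamma)m+O(\log n))$ choices of these sets, which proves the claim. The same argument applies to the transpose.

Taking $j=1$, $s=0$ and $\gamma=1-c_0$ gives (D2). For (D3) take $s=J$ and $\gamma=e^{1-\eps j/3}$. There is nothing to prove if $\gamma\ge1$, and otherwise $h(\gamma)\le\gamma\log(e/\gamma)=\eps j\gamma/3$.
\end{proof}

\subsection{Resampling}

\begin{lemma}\label{lem:resample}
Let $e_1,\dots,e_k$ be fixed positions. Given $M$, draw $\zeta_i\sim\pi_{e_i}(M)$ independently, and put $M'=M+\sum_i(\zeta_i-M_{e_i})E_{e_i}$. Then
\[
\dtv(M,M')\le\sum_{j<i}\Inf(e_j,e_i).
\]
\end{lemma}

\begin{proof}
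We may assume that the positions are distinct, since $\Inf(e,e)=1$. Let $M^{(0)}=M$, and obtain $M^{(i)}$ from $M^{(i-1)}$ by resampling the entry at $e_i$ from $\pi_{e_i}(M^{(i-1)})$. Each $M^{(i)}$ has the law of $M$, and $(M^{(j-1)},M^{(j)})$ has the law of $(M,M^{e_j})$.

At step $i$, couple the new entry optimally with $\zeta_i$, given the past. They differ with probability
\[
\E\,\dtv\big(\pi_{e_i}(M^{(i-1)}),\pi_{e_i}(M^{(0)})\big)\le\sum_{j<i}\E\,\dtv\big(\pi_{e_i}(M^{(j)}),\pi_{e_i}(M^{(j-1)})\big)=\sum_{j<i}\Inf(e_j,e_i).
\]
If they agree at every step, then $M'=M^{(k)}$.
\end{proof}

\subsection{Weak convergence and proof of Theorem~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\eta>0$, and choose $r$ with $a(1-\eps)^{r+1}/\eps\le\eta$. Take $k$ and $J$ from Theorem~\ref{thm:perturb}. Form $M_n'$ as in Lemma~\ref{lem:resample}, using $k$ independent uniform positions. Averaging that lemma over the positions gives $\dtv(M_n,M_n')\le k^2I(M_n)$.

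By Lemma~\ref{lem:diffuse}, $M_n$ is $(r,J)$-diffuse at every $p\mid a$ with probability at least $1-\eta-o(1)$. Given such a value of $M_n$, Theorem~\ref{thm:perturb} applies to $M_n'$, with $\tau_e$ a translate of $\pi_e(M_n)$. Therefore
\[
\dtv\big(\coker(M_n)\otimes R,\ Y\otimes R\big)\le2\eta+k^2I(M_n)+o(1).
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Universality at All Primes}\label{sec:global}

Throughout this section $M=M_n$ satisfies the hypotheses of Theorem~\ref{thm:global}. Constants do not depend on the prime $p$. The goal is the following estimate.

\begin{theorem}\label{thm:large}
Let $P\ge2$. With probability at least $1-C/P-o(1)$, the following holds for all primes $p>P$ at once: the rank of $M$ modulo $p$ is $n$ if $u\ge1$, and at least $n-1$ if $u=0$.
\end{theorem}

\subsection{Removing most of the columns}

We start with a form of the watch list argument of \cite{NP20}. By Hadamard's inequality, a nonzero minor of $M$ has at most $2n^2$ prime factors.

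\begin{lemma}\label{lem:watch}
A fixed $b\times(b+v)$ submatrix of $M$ or of its transpose fails to be surjective over $\Z$ with probability at most $Cn^3e^{-cv}$.
\end{lemma}

\begin{proof}
Reveal the columns one at a time. Let $d_0$ and $d_p$ be the codimensions of their span over $\Q$ and over $\F_p$. At each time $d_p\ge d_0$, with strict inequality for at most $2n^2$ primes, which we call \emph{watched}. Put $v_1=\lfloor\eps v/8\rfloor$.

Consider the first $b-v_1$ steps, if there are any. By (B2), outside an event of probability $Cn^3(1-\eps)^{v_1}$, each of these steps lowers $d_0$ and lowers $d_p$ for every currently watched prime. By induction, $d_p\le d_0+1$ for all $p$ throughout these steps. At their end we have $d_0\le v_1$ and $d_p\le v_1+1$ for all $p$.

At least $v$ columns remain. Each of them lowers a given positive $d_0$ or $d_p$ with conditional probability at least $\eps$. By Chernoff's bound, the next $\lfloor v/2\rfloor$ columns bring $d_0$ to zero, except with probability $Ce^{-cv}$. Only the watched primes then have $d_p>0$. The remaining columns bring all of these to zero, except with probability $Cn^2e^{-cv}$.
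\end{proof}

Let $k$ be an even integer with $k\sim C_0\log n$, where $C_0$ is sufficiently large in terms of $\eps$. Put
\[
L=2^9,\qquad\ell=2L^2k,\qquad s=\begin{cases}k&\text{if }u\ge1,\\k-1&\text{if }u=0.\end{cases}
\]
Choose $s+1$ \emph{active} columns, and in each of them choose $\ell$ independent uniform positions. Form $M'$ from these positions as in Lemma~\ref{lem:resample}. If the active columns are chosen uniformly, the expected bound in that lemma is
\[
O\big(k^2\ell^2I(M)+k\ell^2I_{\rm col}(M)\big)=o(1).
\]
So we can fix active columns for which $\dtv(M,M')=o(1)$, and it is enough to prove Theorem~\ref{thm:large} for $M'$.

Let $M^\circ$ consist of $n-k$ of the inactive columns. Apply Lemma~\ref{lem:watch} to the transpose of $M^\circ$. Apply it also to every set of $\lceil c_1n\rceil$ rows of $M^\circ$, where $c_1>0$ is small enough for a union bound. With probability $1-o(1)$ we obtain two properties.
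\begin{enumerate}[label=(G\arabic*)]
\item The cokernel of $M^\circ$ is isomorphic to $\Z^k$. Write $\phi\colon\Z^n\to\Z^k$ for the quotient map.
\item For every prime $p$ and nonzero functional $\theta$ on $\F_p^k$, we have $\theta(\phi(\mathbf e_\alpha))\ne0$ for at least $c_1n$ indices $\alpha$.
\end{enumerate}
From now on we condition on a value of $M$ with these properties. Let $\xi_1,\dots,\xi_{s+1}\in\Z^k$ be the images under $\phi$ of the active columns of $M'$, which we label $1,\dots,s+1$. They are independent. It suffices to show that, with probability at least $1-C/P-o(1)$,
\begin{equation}\label{eq:goal}
\xi_1,\dots,\xi_{s+1}\text{ have rank at least }s\text{ modulo every prime }p>P.
\end{equation}

\subsection{Bounds for most subspaces}

We compare each $\xi_i$ with the endpoint of a shorter symmetric random walk. Let $Z_i=(\zeta-\zeta')\phi(\mathbf e_\alpha)$, where $\alpha$ is uniform and $\zeta,\zeta'$ are drawn independently from $\pi_{(\alpha,i)}(M)$. Let $S_i$ be the sum of a Poisson number, with mean $k$, of independent copies of $Z_i$. For a prime $p$ and a subspace $H\le\F_p^k$, let $d(H)$ be its codimension, and put
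\[
\rho(H)=\max_i\PP[S_i\in H].
\]
Here and below, membership in $H$ is understood modulo $p$.

\begin{lemma}\label{lem:small}
If $d(H)\ge k/4$, then $\rho(H)\le n^{-7}$.
\end{lemma}

\begin{proof}
Reveal the indices $\alpha$ of the steps of $S_i$ one at a time. As long as $H$ and the earlier vectors $\phi(\mathbf e_\alpha)$ span a proper subspace, the next vector enlarges it with probability at least $c_1$, by (G2). So, except with probability $Ce^{-ck}$, at least $c_1k/4$ of these vectors are independent modulo $H$. Given everything else, the event $S_i\in H$ determines their coefficients modulo $p$. These coefficients are independent and $\eps$-balanced. Thus $\PP[S_i\in H]\le Ce^{-ck}+(1-\eps)^{c_1k/4}$, which is at most $n^{-7}$ when $C_0$ is large.
\end{proof}

The next proof is the level set argument of Hal\'asz, as used in \cite{KKS95,Map10}.

\begin{lemma}\label{lem:compare}
For large $n$ and all $p$, $H$ and $i$, we have $\PP[\xi_i\in H]\le p^{-d(H)}+2^{-8}\rho(H)$.
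\end{lemma}

\begin{proof}
For a functional $\theta$ on $\F_p^k$, put $f(\theta)=\E[1-\cos(2\pi\theta(Z_i)/p)]$. The Fourier transform of $S_i$ is $e^{-kf(\theta)}$. The vector $\xi_i$ is a constant plus $\ell$ independent copies of $(\zeta-M_{(\alpha,i)})\phi(\mathbf e_\alpha)$. Conditioning on $\alpha$ and using $|z|\le(1+|z|^2)/2$, we see that the Fourier transform of one copy has modulus at most $1-f(\theta)/2$. Hence, with $d=d(H)$,
\begin{equation}\label{eq:fourier}
\PP[\xi_i\in H]\le p^{-d}\sum_{\theta\in H^\perp}e^{-\ell f(\theta)/2},\qquad\PP[S_i\in H]=p^{-d}\sum_{\theta\in H^\perp}e^{-kf(\theta)}.
\end{equation}

Let $T(x)=\{\theta\in H^\perp:f(\theta)\le x\}$. The function $\sqrt f$ is subadditive, so the $L$-fold sumset of $T(x)$ lies in $T(L^2x)$. For $\theta\ne0$, the average of $f$ over the line through $\theta$ is $\PP[\theta(Z_i)\ne0]\ge\eps c_1$. So for $x<x_0:=\eps c_1/L^2$ the sumset contains no line. Since it contains $0$, it is invariant under no nonzero translation. Kneser's theorem \cite[Theorem 5.5]{TV06} then gives
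\[
|T(L^2x)|\ge L(|T(x)|-1).
\]
Splitting the integral below at $x_0$, we get
\begin{align*}
\sum_{0\ne\theta\in H^\perp}e^{-\ell f(\theta)/2}&=\int_0^\infty\frac\ell2e^{-\ell x/2}\,(|T(x)|-1)\,dx\\
&\le\frac1L\sum_{\theta\in H^\perp}e^{-\ell f(\theta)/(2L^2)}+\sum_{\theta\in H^\perp}e^{-\ell\max(f(\theta),x_0)/2}\\
&\le\Big(\frac1L+e^{-(\ell/2-k)x_0}\Big)\sum_{\theta\in H^\perp}e^{-kf(\theta)}.
\end{align*}
The factor in parentheses is at most $2/L=2^{-8}$ for large $n$. Now apply \eqref{eq:fourier}.
\end{proof}

Call $H$ \emph{rich} if $\rho(H)>2n^{-7}$ and $2^{-8}\rho(H)>p^{-d(H)}$. By Lemma~\ref{lem:small}, a rich subspace has dimension more than $3k/4$. By Lemma~\ref{lem:compare}, for every $i$,
\begin{align}
\PP[\xi_i\in H]&\le2p^{-d(H)}+2n^{-7}&&\text{if $H$ is not rich},\label{eq:poor}\\
\PP[\xi_i\in H]&\le2^{-7}\rho(H)&&\text{if $H$ is rich}.\label{eq:rich}
\end{align}

\subsection{Bounds for the rest of the subspaces}

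We next show that rich subspaces are rarely spanned. For $K\subseteq[s+1]$, write $\xi_K=(\xi_i)_{i\in K}$. Part (2) of the next lemma is what allows us to treat all primes together.

\begin{lemma}\label{lem:rich}
\begin{enumerate}[label=(\arabic*)]
\item For each prime $p$, the probability that some $\xi_K$ spans a rich subspace modulo $p$ is $O(n^{-7})$.
\item With probability $1-O(n^{-5})$, there is no pair $(K,p)$ such that $\xi_K$ is independent over $\Q$ and spans, modulo $p$, a rich subspace of dimension less than $|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $K$, $p$ and a rich $H$ with $\dim H\le|K|$. Let $\rho=\rho(H)$, attained at the index $i(H)$. Let $\mathbf S$ be a family of $k/2$ independent copies of $S_{i(H)}$, independent of the $\xi_i$. By Lemma~\ref{lem:small}, its members all lie in $H$ and are linearly independent modulo $p$ with probability at least $(\rho-n^{-7})^{k/2}\ge(\rho/2)^{k/2}$.

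Suppose this happens and $\xi_K$ spans $H$. Extend $\mathbf S$ to a basis of $H$ by members of $\xi_K$, and then add further members of $\xi_K$ until the family has size $|K|$. We obtain $K'\subset K$ with $|K\setminus K'|=k/2$ such that $(\mathbf S,\xi_{K'})$ spans $H$. The $k/2$ omitted vectors lie in $H$. By independence and \eqref{eq:rich},
\[
(\rho/2)^{k/2}\,\PP[\xi_K\text{ spans }H]\le(2^{-7}\rho)^{k/2}\sum_{K'}\PP[(\mathbf S,\xi_{K'})\text{ spans }H].
\]
Therefore
\begin{equation}\label{eq:swap}
\PP[\xi_K\text{ spans }H]\le8^{-k}\sum_{K'}\PP[(\mathbf S,\xi_{K'})\text{ spans }H].
\end{equation}
For fixed $p$, $K'$ and $i(H)$, the events on the right are disjoint as $H$ varies. Summing over $H$, $K$ and $K'$ gives the bound $(k+1)4^{k+1}8^{-k}=O(n^{-7})$. This proves (1).

Now suppose also that $\xi_K$ is independent over $\Q$. The basis of $H$ chosen above is independent over $\Q$, because it is independent modulo $p$. By the exchange property, we can choose the further members so that $(\mathbf S,\xi_{K'})$ is independent over $\Q$. So \eqref{eq:swap} remains true when independence over $\Q$ is added to the events on both sides.

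Sum this version over all pairs $(p,H)$ with $\dim H<|K|$. For fixed $K'$ and $i(H)$, the probabilities on the right add up to at most the expected number of primes modulo which $(\mathbf S,\xi_{K'})$ is dependent, on the event that it is independent over $\Q$. Lift this family to $\Z^n$ using the sums that define it, and adjoin $M^\circ$. Every such prime divides a nonzero maximal minor of the resulting matrix. Each column has norm at most $2^n(\sqrt n+2\ell)$, or at most $2^{n+1}$ times a Poisson variable of mean $k$. By Hadamard's inequality, the expected number of primes is $O(n^2)$. This proves (2).
\end{proof}

\subsection{Strong convergence and proof of Theorem~\ref{thm:global}}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We verify \eqref{eq:goal}. First fix a prime $p$ and reveal $\xi_1,\xi_2,\dots$ in order. By Lemma~\ref{lem:rich}(1) and \eqref{eq:poor}, the vectors $\xi_1,\dots,\xi_{k-1}$ are dependent modulo $p$ with probability at most
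\[
O(n^{-7})+\sum_{d=2}^k(2p^{-d}+2n^{-7})=O(p^{-2}+kn^{-7}).
\]
If they are independent, then the rank is at least $s$ when $u=0$. When $u\ge1$, the rank is then less than $s$ only if $\xi_k$ and $\xi_{k+1}$ both lie in the hyperplane they span. For a hyperplane that is not rich, this has probability at most $(2/p+2n^{-7})^2$. Summing over $p$, the primes with $P<p\le n^4$ violate \eqref{eq:goal} with total probability at most $C/P+O(kn^{-3})$.

The same calculation, with a single prime larger than $n^7$ and with $d\ge1$, shows that any given $s$ of the $\xi_i$ are independent over $\Q$ except with probability $O(kn^{-7})$.

Now suppose that a prime $p>n^4$ violates \eqref{eq:goal}. Then for some $i$, the vector $\xi_i$ lies in the span $H_p$ of the other $s$ vectors modulo $p$, and $\dim H_p<s$. Fix $i$ and condition on the other vectors. Except with probability $O(n^{-5})$, they are independent over $\Q$ and, by Lemma~\ref{lem:rich}(2), no $H_p$ of dimension less than $s$ is rich. By Hadamard's inequality, only $O(n^2)$ primes have $\dim H_p<s$. For each of these with $p>n^4$, \eqref{eq:poor} gives $\PP[\xi_i\in H_p]=O(n^{-4})$. Summing over these primes and over $i$ gives $O(kn^{-2})=o(1)$.
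\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $u\ge1$ and let $B$ be a finite abelian group. Take $P\ge\max(2,|B|)$ and $a=|B|\prod_{p\le P}p$. Then $\coker(M_n)\cong B$ if and only if $\coker(M_n)\otimes\Z/a\Z\cong B$ and $M_n$ is surjective modulo every prime $p>P$. By Theorems~\ref{thm:local} and~\ref{thm:large},
\[
\limsup_{n\to\infty}\Big|\PP[\coker(M_n)\cong B]-\PP\Big[\prod_{p\le P}Y_p\cong B\Big]\Big|\le\frac CP.
\]
Letting $P\to\infty$ gives $\PP[\coker(M_n)\cong B]\to\lambda_u(B)$. For $u\ge1$, the measure $\lambda_u$ is a probability measure on the countable set of finite abelian groups. So the convergence holds in total variation. Taking $B=0$ gives the probability of surjectivity.

For $u=0$, the cokernel is cyclic exactly when $M_n$ has rank at least $n-1$ modulo every prime. The same two theorems show that the probability of this tends to
\[
\prod_p\PP[Y_p\text{ is cyclic}]=\prod_p\Big(1+\frac1{p(p-1)}\Big)\prod_{k\ge2}(1-p^{-k})=\zeta(6)^{-1}\prod_{k\ge4}\zeta(k)^{-1}.\qedhere
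\]
\end{proof}

\end{document}
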